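\documentclass{amsart}

\usepackage{mathtools,amssymb}
\usepackage{xcolor}
\usepackage{ytableau}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\prom}{\mathsf{prom}}
\newcommand{\trip}{\mathsf{trip}}
\newcommand{\promotion}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\inc}{\mathrm{Inc}}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\rot}{rot}
\definecolor{darkblue}{rgb}{0,0,0.7}
\newcommand{\newword}[1]{\textcolor{darkblue}{\textbf{\emph{#1}}}}
\ytableausetup{centertableaux,boxsize=1.2em}

\title{Promotion digraphs, one switch at a time}
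\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Patrias, Pechenik, and Striker (2025) proved that the promotion digraph of a two-row rectangular increasing tableau consists of complete digraphs on the blocks of a noncrossing set partition. Their proof combines a case analysis of flow paths with Pechenik's theorem that $K$-promotion rotates the partition.

We give a short, self-contained proof that needs neither ingredient. Each elementary switch of $K$-jeu de taquin either keeps all letters in their rows or acts as a symmetry of the partition. The digraph is read off from this dichotomy, and the rotation theorem follows as well. The argument extends to certain tableaux with more rows, where it yields the conjectured ``trip$=$prom'' correspondence for flamingo webs without interior black vertices.
\end{abstract}

\maketitle

\section{Introduction}

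Promotion on rectangular tableaux can often be understood as rotation of a planar diagram. The first example, due to D.~White, matches two-row standard tableaux with noncrossing matchings (see \cite{PPR}). O.~Pechenik \cite{Pechenik} defined \emph{$K$-promotion} on increasing tableaux, using the $K$-jeu de taquin of H.~Thomas and A.~Yong \cite{TY}, and extended White's result to noncrossing set partitions. The partition $\pi(T)$ attached to a two-row rectangular increasing tableau $T$ is characterized as follows: the top row of $T$ consists of the letters that are not greatest in their blocks, and the bottom row consists of those that are not least.

Generalizing the promotion permutations of \cite{GPPSS}, Patrias, Pechenik, and Striker \cite{PPS} introduced \emph{promotion digraphs} $\prom_i(T)$, which record the letters that rise from row $i+1$ to row $i$ under iterated $K$-promotion. They showed that these digraphs determine any standard tableau \cite[Corollary~2.21]{PPS}; that proof is a few lines from the definitions, and we do not revisit it. Our subject is their main structure theorem.

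\begin{theorem}[{\cite[Theorem~4.8]{PPS}}]\label{thm:main}
Let $T \in \inc^q(2 \times c)$. Then $\prom_1(T)$ has an arrow $a \to v$ if and only if $a$ and $v$ are distinct elements of the same block of $\pi(T)$.
\end{theorem}

The proof in \cite{PPS}, which is the only one we know of, has three parts. First, an analysis of flow paths describes $K$-promotion on lattice words through \emph{balance points} and \emph{teetering points}, with three cases for rectangles \cite[Theorem~4.2]{PPS}. Next, these points are matched with the block containing $1$ \cite[Lemma~4.7]{PPS}, giving the arrows out of vertex $1$. Finally, the other vertices are reached by quoting the fact that $\pi$ turns $K$-promotion into rotation, which comes from \cite[Lemma~6.2]{Pechenik} or, by way of rowmotion, from \cite{DPS} and \cite[Theorem~7.8]{SW}.

We avoid all three parts by never analyzing a whole slide. Pechenik's description of the two rows produces a tableau from a partition and \emph{any} total order on the letters. We hold the partition fixed, and show that this description remains valid in the middle of a slide, provided that the order changes along with the tableau. It then suffices to examine one switch of two consecutive letters (Lemma~\ref{lem:switch}). If they lie in different blocks, nothing changes rows. If they lie in the same block, the switch simply transposes their names, and the transposition fixes the partition.

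Several of our tools are borrowed. Reordering the alphabet instead of relabeling the entries is the idea behind the \emph{gromotion} of \cite{PPS}. A switch is the elementary step of \cite{TY} and is, up to renaming its two letters, a $K$-Bender--Knuth involution \cite[\S2.3]{DPS}. The pairing in Lemma~\ref{lem:exists} is Pechenik's, and the count \eqref{eq:count} is a relative of both his path heights \cite[\S3]{Pechenik} and the balance and teetering points. Our contribution is the invariant that survives each switch. No outside result is used in the proofs.

The authors of \cite{PPS} note that their method becomes more technical as rows are added \cite[Remark~4.10]{PPS}. Ours applies with little change to a family of $r$-row tableaux, indexed by noncrossing partitions whose blocks have size at least $r$ (Theorem~\ref{thm:rrow}). For $r=3$, this gives a special case of their conjecture on flamingo webs (Corollary~\ref{cor:trip}).

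\medskip
\noindent
{\bf Outline.} Section~\ref{sec:increasing} defines the objects in Theorem~\ref{thm:main}, and Section~\ref{sec:2row} proves it. Section~\ref{sec:trips}, which is not needed for that proof, treats more rows.

\section{Increasing tableaux}\label{sec:increasing}

\subsection{Gromotion and promotion digraphs}

An \newword{alphabet} $\cA$ is a total order on the set of letters $[q] = \{1,\dots,q\}$. An \newword{increasing tableau} on $\cA$ fills a Young diagram with letters so that rows and columns strictly increase in $\cA$. Letters may be repeated or omitted. We write $\inc^q(r \times c)$ for the set of such tableaux with $r$ rows of length $c$ on the \newword{standard alphabet} $1 < \dots < q$.

Suppose that $v$ immediately follows $a$ in $\cA$, and let $\cA'$ be $\cA$ with these two letters exchanged. To \newword{switch $a$ past $v$} in a tableau on $\cA$, simultaneously replace each $a$ adjacent to a $v$ by $v$, and each $v$ adjacent to an $a$ by $a$. The result is increasing on $\cA'$, since every adjacent pair $a,v$ is reversed and every other letter compares with $a$ and $v$ alike. If no $a$ lies directly above a $v$, then all such pairs are horizontal, so each row keeps its set of letters.

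\newword{Gromotion} switches the least letter past each of the other letters in turn. (This is the definition in \cite[\S3.1]{PPS}, where the moving letter is written as $\bullet$.) The \newword{$K$-promotion} $\promotion(T)$ of $T \in \inc^q(r \times c)$ is obtained by applying gromotion and then subtracting $1$ from each entry modulo $q$.

Now apply gromotion $q$ times to $T \in \inc^q(r \times c)$. The $a$th application starts from the alphabet
\[
a < a+1 < \dots < q < 1 < \dots < a-1.
\]
Hence, for each ordered pair $(a,v)$ of distinct letters, $a$ is switched past $v$ exactly once.

\begin{definition}[{\cite[\S3.2]{PPS}}]
The \newword{promotion digraph} $\prom_i(T)$ has vertex set $[q]$. It has an arrow $a \to v$ when the switch of $a$ past $v$ moves $v$ from row $i+1$ to row $i$; that is, when just before this switch an $a$ in row $i$ lies directly above a $v$.
\end{definition}

\subsection{The tableau of a set partition}

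A set partition $\pi$ of $[q]$ is \newword{noncrossing} if there are no $i<j<k<\ell$ with $i,k$ in one block and $j,\ell$ in another. This condition is the same for every cyclic shift of the standard alphabet. The \newword{rotation} $\rot(\pi)$ is obtained by subtracting $1$ from each letter modulo $q$.

\begin{definition}
Let $\pi$ be a set partition of $[q]$ and let $\cA$ be any alphabet. An \newword{arc} is a pair $(x,y)$ such that $y$ is the next element after $x$ in its block, in the order $\cA$. The arc \newword{passes over} $v$ if $x<v<y$ in $\cA$. The tableau $T(\pi,\cA)$ has the left ends $x$ of the arcs in its top row and the right ends $y$ in its bottom row, each row sorted by $\cA$. For the standard alphabet, we write $T(\pi)$.
\end{definition}

Columns of $T(\pi,\cA)$ increase, because the $j$th right end exceeds the left ends of the first $j$ arcs to end. The top row omits just the greatest element of each block, and the bottom row omits just the least. Thus $\pi(T)$, as defined in \cite[Lemma~4.6]{PPS}, is the noncrossing partition $\pi$ with $T = T(\pi)$. For completeness, we recall why such a partition exists. Its uniqueness will come for free in Corollary~\ref{cor:rotation}.

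\begin{lemma}[{cf.\ \cite[Proposition~2.3]{Pechenik}}]\label{lem:exists}
Every $T \in \inc^q(2 \times c)$ equals $T(\pi)$ for some noncrossing $\pi$.
\end{lemma}
\begin{proof}
From left to right, pair each bottom entry $y$ with the greatest unused top entry $x<y$. There is one, as the $j$th bottom entry exceeds the first $j$ top entries. The pairs link up into disjoint increasing chains, so they are the arcs of a partition $\pi$ with $T = T(\pi)$. A crossing $i<j<k<\ell$ would give an arc $(x,y)$ with $x<j<y\leq k$ in the block of $i$, and then an arc $(x',y')$ with $j \leq x'<y<y'$ in the block of $j$. But then $x'>x$ was still available when $y$ was paired with $x$.
\end{proof}

\section{Two-row increasing tableaux}\label{sec:2row}

\begin{lemma}\label{lem:switch}
Let $\pi$ be noncrossing, and let $\cA$ and $\cA'$ be the alphabets just before and just after $a$ is switched past $v$ in the $a$th gromotion. Then
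\begin{enumerate}
\item $T(\pi,\cA)$ has an $a$ directly above a $v$ if and only if $a$ and $v$ lie in the same block, and
\item the switch turns $T(\pi,\cA)$ into $T(\pi,\cA')$.
\end{enumerate}
\end{lemma}
\begin{proof}
Arcs and inequalities refer to $\cA$, in which $v$ immediately follows $a$. If the top row contains $a$ and the bottom row contains $v$, then the columns of these two entries satisfy
\begin{equation}\label{eq:count}
\col(a) - \col(v) = \#\{\text{arcs } (x,y) : x < v\} - \#\{\text{arcs } (x,y) : y \leq v\} = \#\{\text{arcs passing over } v\}.
\end{equation}

Suppose that $a$ and $v$ lie in different blocks. If $a$ is in the top row, then the arc starting at $a$ passes over $v$. By \eqref{eq:count}, no $a$ lies directly above a $v$, so the switch preserves the set of letters in each row. Since $\cA$ and $\cA'$ give the same arcs, the result is $T(\pi,\cA')$.

Suppose that $a$ and $v$ lie in the same block. Then $(a,v)$ is an arc, so $a$ is in the top row and $v$ is in the bottom row. No arc $(x,y)$ passes over $v$: it would belong to another block, and $a,x,v,y$ would be a crossing in the alphabet from which this gromotion started. By \eqref{eq:count}, the top $a$ lies directly above the bottom $v$. A top $v$, if present, is next to the top $a$, and a bottom $a$, if present, is next to the bottom $v$. The switch therefore changes \emph{every} $a$ and \emph{every} $v$, so it relabels the tableau by the transposition $(a\;v)$. This transposition fixes $\pi$ and carries $\cA$ to $\cA'$. Hence it carries $T(\pi,\cA)$ to $T(\pi,\cA')$.
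\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\pi$ be any noncrossing partition with $T = T(\pi)$, and apply gromotion $q$ times. By Lemma~\ref{lem:switch}(2), the tableau at every stage is $T(\pi,\cA)$ for the current alphabet $\cA$. By Lemma~\ref{lem:switch}(1), the switch of $a$ past $v$ contributes an arrow exactly when $a$ and $v$ share a block.
\end{proof}

\begin{example}
Let $\pi = \{\{1,4,5\},\{2,3\},\{6,7\}\}$. Here is the first gromotion of $T(\pi)$, with the current alphabet under each tableau and the letters passed by $1$ over each arrow.
\[
\underset{1234567}{\ytableaushort{1246,3457}}
\xrightarrow{2,3}
\underset{2314567}{\ytableaushort{2146,3457}}
\xrightarrow{4}
\underset{2341567}{\ytableaushort{2416,3157}}
\xrightarrow{5}
\underset{2345167}{\ytableaushort{2456,3517}}
\xrightarrow{6,7}
\underset{2345671}{\ytableaushort{2456,3571}}
\]
All five tableaux come from the same partition $\pi$. The switches past $4$ and $5$ act as the transpositions $(1\;4)$ and $(1\;5)$, and they give the arrows $1 \to 4$ and $1 \to 5$.
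\end{example}

The equivariant bijection that serves as an input in \cite{PPS} is now a consequence.

\begin{corollary}[{cf.\ \cite[Lemma~6.2]{Pechenik}}]\label{cor:rotation}
The map $\pi \mapsto T(\pi)$ is a bijection from the noncrossing partitions of $[q]$ to $\bigcup_{c \geq 0} \inc^q(2 \times c)$, and $\promotion(T(\pi)) = T(\rot(\pi))$. Each $T \in \inc^q(2 \times c)$ satisfies $\promotion^q(T) = T$ and is determined among these tableaux by $\prom_1(T)$.
\end{corollary}
\begin{proof}
The map is onto by Lemma~\ref{lem:exists}. We have just shown that $\prom_1(T(\pi))$ determines $\pi$, so the map is injective and the digraph determines the tableau. One gromotion takes $T(\pi)$ to $T(\pi,\,2<\dots<q<1)$, and subtracting $1$ from each letter gives $T(\rot(\pi))$. Finally, $\rot^q$ is the identity.
\end{proof}

\section{Trip digraphs and tableaux with more rows}\label{sec:trips}

Fix $r \geq 2$ and a noncrossing partition $\pi$ of $[q]$ into $k$ blocks, each of size at least $r$. Let $\sigma$ be the permutation sending each letter to the cyclically next element of its block.

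\begin{definition}
For an alphabet $\cA$, define $T_r(\pi,\cA)$ as follows. For each block $x_1 < \dots < x_h$, listed in the order $\cA$, and each $1 \leq i \leq r$, put $x_i, \dots, x_{i+h-r}$ in row $i$. Then sort each row by $\cA$. For the standard alphabet, we write $T_r(\pi)$.
\end{definition}

Each row has length $q-(r-1)k$. Call $(x_j,x_{j+1})$ an \newword{$i$-arc} if $i \leq j \leq i+h-r$, where $1 \leq i < r$. Rows $i$ and $i+1$ consist of the left and right ends of the $i$-arcs, so the tableau is increasing as before.

\begin{theorem}\label{thm:rrow}
Let $1 \leq i < r$ and let $a$ lie in a block of size $h$. The arrows out of $a$ in $\prom_i(T_r(\pi))$ are exactly $a \to \sigma^j(a)$ for $i \leq j \leq i+h-r$. Moreover, $\promotion(T_r(\pi)) = T_r(\rot(\pi))$.
\end{theorem}
\begin{proof}
As in Lemma~\ref{lem:switch}, we show that the switch of $a$ past $v$ turns $T_r(\pi,\cA)$ into $T_r(\pi,\cA')$, and we note the arrows that it contributes. Equation~\eqref{eq:count} holds for an $a$ in row $i$ and a $v$ in row $i+1$, with $i$-arcs in place of arcs. If $a$ and $v$ lie in different blocks, the earlier argument applies to each pair of adjacent rows, and there is no arrow.

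Otherwise, write $a = x_j$ and $v = x_{j+1}$ in the order $\cA$. In this gromotion $a$ has already passed $j-1$ members of its block, so $v = \sigma^j(a)$. For $1 \leq i<r$, the conditions ``$a$ is in row $i$'' and ``$v$ is in row $i+1$'' are both equivalent to $i \leq j \leq i+h-r$. When they hold, this $a$ lies directly above this $v$, since again no arc passes over $v$. These are the stated arrows. The only other possible copies of the two letters are a $v$ in row $1$ and an $a$ in row $r$. Row $1$ contains an initial segment of the block and row $r$ a final segment, so each such copy has the other letter beside it. The switch is therefore the transposition $(a\;v)$, which carries $T_r(\pi,\cA)$ to $T_r(\pi,\cA')$.

The formula for $\promotion$ follows as in Corollary~\ref{cor:rotation}.
\end{proof}

\begin{example}
For $\pi = \{\{1,5,6,7\},\{2,3,4\}\}$, the first gromotion is
\[
T_3(\pi) = \ytableaushort{125,356,467}
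\xrightarrow{2,3,4} \ytableaushort{215,356,467}
\xrightarrow{5} \ytableaushort{251,316,467}
\xrightarrow{6} \ytableaushort{256,361,417}
\xrightarrow{7} \ytableaushort{256,367,471}.
\]
It gives the arrows $1 \to 5$ and $1 \to 6$ of $\prom_1$, and the arrows $1 \to 6$ and $1 \to 7$ of $\prom_2$.
\end{example}

\begin{proposition}\label{prop:unique}
If $U \in \inc^q(r \times (q-(r-1)k))$ has the same promotion digraphs as $T_r(\pi)$, then $U = T_r(\pi)$.
\end{proposition}
\begin{proof}
The shapes agree, so it suffices to show that each row of $U$ contains the corresponding row of $T_r(\pi)$. Fix a block $x_1 < \dots < x_h$ in the standard order, and iterate gromotion on $U$. No arrow joins different blocks, so switches between different blocks preserve the set of letters in each row. Hence, for $j>1$, the letter $x_j$ occupies its original rows until $x_1$ is switched past it. For $1 \leq i<r$ and $i \leq j \leq i+h-r$, the arrow $x_1 \to x_{j+1}$ of $\prom_i$ thus places $x_{j+1}$ in row $i+1$ of $U$. This settles rows $2,\dots,r$.

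Now let $1 \leq j \leq 1+h-r$. The arrow $x_1 \to x_{j+1}$ of $\prom_1$ shows that $x_1$ is in row $1$ just before it passes $x_{j+1}$. For $j=1$, this places $x_1$ in row $1$ of $U$. For $j>1$, it shows that row $1$ contains $x_1$ just after the switch past $x_j$. That switch overwrote the previous $x_1$ in row $1$, because $x_1 \to x_j$ is also an arrow of $\prom_1$. So the new $x_1$ replaced an $x_j$, and $x_j$ lies in row $1$ of $U$.
\end{proof}

To state the consequence for webs, place black vertices $b_1,\dots,b_q$ clockwise on the boundary of a disk. Let $W(\pi)$ be the planar graph with one interior white vertex for each block, joined to the boundary vertices of that block. The \newword{trip digraph} $\trip_{i,r}$ of \cite[Definition~4.12]{PPS} has an arrow $a \to v$ when some walk from $b_a$ next meets the boundary at $b_v$ and obeys the following rule. At each interior vertex, of degree $h$ say, it takes the $j$th left (if the vertex is white) or the $j$th right (if black), for some $i \leq j \leq i+h-r$.

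\begin{corollary}\label{cor:trip}
The tableau $T_r(\pi)$ is the unique $U \in \inc^q(r \times (q-(r-1)k))$ with $\prom_i(U) = \trip_{i,r}(W(\pi))$ for all $1 \leq i<r$. The map $W(\pi) \mapsto T_r(\pi)$ is injective and turns rotation into $K$-promotion.
\end{corollary}
\begin{proof}
For a walk leaving $b_a$ in $W(\pi)$, the $j$th left leads to $b_{\sigma^j(a)}$. Now apply Theorem~\ref{thm:rrow} and Proposition~\ref{prop:unique}. Injectivity holds because the blocks of $\pi$ are the connected components of $\prom_1(T_r(\pi))$.
\end{proof}

\begin{remark}
For $r=3$, the graphs $W(\pi)$ are those flamingo webs of J.~Kim \cite{Kim} that have no interior black vertex; the underlying partitions were studied in \cite{FPPS}. Corollary~\ref{cor:trip} thus proves the restriction of \cite[Conjecture~4.18]{PPS} to these webs. It says nothing about webs with interior black vertices.
\end{remark}

\end{document}
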